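\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lg}{Lg}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
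\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Kirillov's conjecture and branching laws for $\mathrm{GL}(n,D)$]{Kirillov's conjecture and unitary branching laws for inner forms of the general linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be the algebra of real quaternions or a $p$-adic division algebra. We prove that every irreducible unitary representation of $\GL(n,D)$ restricts to the mirabolic subgroup as a finite multiple of a single irreducible representation, and we identify this representation and its multiplicity space for the whole unitary dual. This gives the correct form of Kirillov's conjecture for inner forms and decides exactly when the original form remains true. As a consequence, we find the direct integral decomposition of all irreducible unitary representations of $\GL(n,D)$ under the symmetric subgroup $\GL(n-1,D)\times\GL(1,D)$.\\
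The proof compares two opposite parabolic subgroups through their common Levi factor, and it reaches the Speh representations by deforming their squares into complementary series.
\end{abstract}

\maketitle

\section*{Introduction}

Kirillov's conjecture states that an irreducible unitary representation of $\GL(n,F)$, $F$ a local field, stays irreducible on the mirabolic subgroup $P_n$ of matrices with last row $(0,\ldots,0,1)$. It was proved by Bernstein~\cite{Ber84} for non-Archimedean fields and by Baruch~\cite{Bar03} for Archimedean fields. The restriction is encoded by a unitary representation of a smaller general linear group, the \emph{adduced representation}, which is by now known for the entire unitary dual and which governs the branching law to $\GL(n-1,F)$.

For the inner forms $\GL(n,D)$, $D$ a non-commutative division algebra, the conjecture is false. The group $P_1$ is trivial while $D^\times$ has irreducible representations of dimension greater than one, and parabolic induction carries this failure to every $n$. Hence the theorems on $P_n$-invariant distributions behind both proofs are false as well. To our knowledge, no substitute has been available for $n\geq3$.

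In this paper, we show that irreducibility fails only by a finite multiplicity: every irreducible unitary representation of $\GL(n,D)$ still has one irreducible adduced representation. We compute it, together with the action of $D^\times$ on the multiplicity space. This yields the complete unitary branching law for the symmetric pair $(\GL(n,\HH),\GL(n-1,\HH)\times\GL(1,\HH))$ and for its $p$-adic analogues.

The precise statements are as follows.

\subsection*{Restriction to the mirabolic subgroup}

Let $F$ be a local field of characteristic zero and $D$ a central division algebra over $F$ of dimension $r^2$. If $F$ is Archimedean we assume $D=\HH$. Put $G_n=\GL(n,D)$ and let $Q_n\subseteq G_n$ be the standard parabolic subgroup with Levi factor $L_n=G_{n-1}\times G_1$. Since $Q_n/P_n\simeq D^\times$, representations of $D^\times$ are also representations of $Q_n$. Let $N_d\subseteq G_d$ be the group of unipotent upper triangular matrices and $\psi$ its standard non-degenerate character. For $1\leq d\leq n$ and a unitary representation $\tau$ of $G_{n-d}$ we put
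\[
\kappa_d(\tau)=\Ind_{S_d}^{Q_n}(\tau\otimes\psi),\qquad S_d=\left\{\begin{pmatrix}g&X\\0&au\end{pmatrix}:g\in G_{n-d},\,a\in D^\times,\,u\in N_d\right\},
\]
where $X$ is arbitrary and the displayed matrix acts by $\psi(u)\tau(g)$. If $\tau$ is irreducible, then so is $\kappa_d(\tau)|_{P_n}$.

\begin{thmalph}[see Theorem~\ref{thm:Isotypic}]\label{thm:A}
For every irreducible unitary representation $\pi$ of $G_n$ there are an integer $d=d(\pi)$, an irreducible unitary representation $A\pi$ of $G_{n-d}$ and a finite-dimensional unitary representation $\mu(\pi)$ of $D^\times$, all unique, such that
\[
\pi|_{Q_n}\simeq\kappa_d(A\pi)\otimes\mu(\pi).
\]
In particular, $\pi|_{P_n}$ is the sum of $\dim\mu(\pi)$ copies of one irreducible representation.
\end{thmalph}

We call $d(\pi)$ the \emph{depth} and $A\pi$ the \emph{adduced representation} of $\pi$. Every $\pi$ is parabolically induced from Speh representations $u(\delta,k)$ and complementary series $u(\delta,k,\alpha)$, where $\delta$ is square-integrable, $k\geq1$ and $0<\alpha<\frac12$. Their definition involves a divisor $s(\delta)$ of $r$ (see Section~\ref{sec:UnitaryDual}). For $D=\HH$ we have $s(\delta)=2$ if $\dim\delta=1$ and $s(\delta)=1$ otherwise. We write $\Wh(\pi)$ for the $(N_n,\psi)$-coinvariants of $\pi$, a finite-dimensional representation of $D^\times$ (see Section~\ref{sec:Whittaker}).

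\begin{thmalph}[see Corollary~\ref{cor:Multiplicative}, Theorem~\ref{thm:Blocks} and Corollary~\ref{cor:Irreducible}]\label{thm:B}
\leavevmode
\begin{enumerate}
\item For irreducible unitary representations $\pi_1,\pi_2$ and $\pi=\pi_1\times\pi_2$:
\[
d(\pi)=d(\pi_1)+d(\pi_2),\qquad A\pi\simeq A\pi_1\times A\pi_2,\qquad\mu(\pi)\simeq\mu(\pi_1)\otimes\mu(\pi_2).
\]
\item For a square-integrable representation $\delta$ of $G_m$ and $l=\min(k,r/s(\delta))$:
\[
\begin{array}{c|c|c|c}
\pi&d(\pi)&A\pi&\mu(\pi)\\\hline
u(\delta,k)&ml&u(\delta,k-l)&\Wh(u(\delta,l))\\
u(\delta,k,\alpha)&2ml&u(\delta,k-l,\alpha)&\Wh(u(\delta,l))^{\otimes2}
\end{array}
\]
\item An irreducible unitary representation of $G_n$ stays irreducible on $P_n$ if and only if $ks(\delta)\geq r$ for each of its factors $u(\delta,k)$ and $u(\delta,k,\alpha)$.
\end{enumerate}
\end{thmalph}

For $D=\HH$ the last column is made explicit in Corollary~\ref{cor:Quaternions}. For $p$-adic $D$ and $ks(\delta)<r$ the dimension of $\Wh(u(\delta,k))$ depends on the arithmetic of $\delta$ (for $m=k=1$ it is $\dim\delta$), and we do not evaluate it further.

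The proof of Theorem~\ref{thm:A} does not use invariant distributions. Jacquet modules show that $\pi|_{Q_n}$ has finite length, and the same holds for the opposite parabolic subgroup. We then observe that each $P_n$-isotypic component is a spectral subspace for $G_{n-1}$, and that the opposite parabolic subgroup produces the same spectral subspaces. They are therefore $G_n$-invariant.

For Theorem~\ref{thm:B} we bound the depth from both sides in terms of the Langlands exponents of $\pi$. The two bounds agree for all complementary series, but not for all Speh representations. For the latter we let $\alpha\to0$ in $u(\delta,k,\alpha)$ and use that the depth is additive and semicontinuous. Once the depth is known, $A\pi$ and $\mu(\pi)$ can be read off from the leading term of a Jacquet module.

\subsection*{Branching laws for the Levi factor}

Write $d\sigma$ for the Plancherel measure on the unitary dual $\widehat{G}_k$.

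\begin{thmalph}[see Theorem~\ref{thm:Branching}]\label{thm:C}
For every irreducible unitary representation $\pi$ of $G_n$ and $d=d(\pi)$:
\[
\pi|_{G_{n-1}\times G_1}\simeq\int^\oplus_{\widehat{G}_{d-1}}(A\pi\times\sigma)\boxtimes\big(\mu(\pi)\otimes\overline{\mu(\sigma)}\big)\,d\sigma.
\]
Here the representations $A\pi\times\sigma$ are irreducible and pairwise inequivalent, and $\mu(\sigma)\simeq\bigotimes_i\Wh(\delta_i)$ if $\sigma=\delta_1\times\cdots\times\delta_t$ with $\delta_i$ square-integrable.
\end{thmalph}

\subsection*{Relation to other work}

For $D=F$ the three theorems are known, and $\dim\mu(\pi)=1$. In the $p$-adic case, $A\pi$ is a twist of the highest Bernstein--Zelevinsky derivative~\cite{Ber84}, and the restriction to smaller general linear groups was studied by Venkatesh~\cite{Ven05}. Over $\RR$ and $\CC$, adduced representations were introduced by Sahi~\cite{Sah89} and computed in \cite{Sah89,Sah90,SS90,GS13,AGS15}. Ditlevsen--Frahm~\cite{DF25} found explicit Plancherel formulas for the restriction of Stein's complementary series and of Speh representations of $\GL(2n,\RR)$ to $\GL(2n-1,\RR)$.

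For non-commutative $D$, the closest result is due to Liu--Oshima--Yu~\cite{LOY23}, who restrict all irreducible unitary representations of $\Spin(N,1)$ to a parabolic subgroup. Since $\SL(2,\HH)\simeq\Spin(5,1)$, this contains the case $G_n=\GL(2,\HH)$ of Theorems~\ref{thm:A} and~\ref{thm:B}. For $p$-adic $D$, Kirillov models of smooth representations were studied by Prasad--Raghuram~\cite{PR00} for $n=2$ and by Cai~\cite{Cai23}, whose uniqueness theorem we use in Lemma~\ref{lem:UniqueWhittaker}.

Several of our techniques come from the split case. The functors $\bfI$, $\bfE$ and the product rule of Section~\ref{sec:Mackey} follow \cite{BZ77,Sah89}, and the passage to Jacquet modules in Lemma~\ref{lem:Finite} follows \cite{Ber84,GS13}. Deducing a branching law from the adduced representation by induction in stages is done in \cite{Ven05} and, for depth two, in \cite{DF25}. Proving that a spectral subspace is invariant under two parabolic subgroups is an idea from Howe's theory of rank~\cite{How82}, and a pair of opposite mirabolic subgroups also appears when Kirillov's conjecture is derived from the multiplicity one theorem (see \cite{AG09}).

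\subsection*{Notation}

We write $\nu$ for the absolute value of the reduced norm on $G_n$, so that $g\in G_n$ scales the Haar measure of $D^n$ by $\nu(g)^r$. The group $G_0$ is trivial, with irreducible representation $\one$. We fix a non-trivial unitary character $\psi_F$ of $F$ and put $\psi_D=\psi_F\circ\Trd$ and $\psi(u)=\psi_D(\sum_iu_{i,i+1})$ for $u\in N_n$. The group $D^\times$, embedded by $a\mapsto\diag(a,\ldots,a)$, normalizes $N_n$ and fixes $\psi$. Let $K_n=\Sp(n)$ resp. $\GL(n,\mathcal{O}_D)$. A \emph{module} is a Harish-Chandra module resp. a smooth representation of finite length. We write $\pi^\infty$ for the smooth vectors (for a Harish-Chandra module, the Casselman--Wallach globalization) and $\pi_K$ for the $K_n$-finite vectors. Induction is normalized, $\times$ denotes induction from block upper triangular subgroups, and Hilbert spaces are separable.

\section{Representations of \texorpdfstring{$\GL(n,D)$}{GL(n,D)}}

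This section collects what we need about Jacquet modules, the unitary dual and Whittaker modules.

\subsection{Langlands data and Jacquet modules}

We refer to \cite{Tad90,BR10} for the following form of the Langlands classification. By a square-integrable representation we mean an irreducible unitary representation which is square-integrable modulo the center. Every irreducible module $\pi$ of $G_n$ is the unique irreducible submodule $\Lg(\nu^{x_1}\delta_1,\ldots,\nu^{x_t}\delta_t)$ of some
\begin{equation}\label{eq:Standard}
\Pi=\nu^{x_1}\delta_1\times\cdots\times\nu^{x_t}\delta_t\qquad(x_1\leq\cdots\leq x_t),
\end{equation}
with $\delta_i$ a square-integrable representation of $G_{n_i}$, and $\pi$ occurs once in $\Pi$. For $D=\HH$ all $n_i$ equal $1$. Irreducible modules correspond bijectively to the multisets $\{\nu^{x_i}\delta_i\}$, their \emph{Langlands data}. The product of two irreducible modules has a composition factor whose datum is the union of the two data.

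Listing each $x_i$ with multiplicity $n_i$ gives the \emph{exponents} $e_1(\pi)\leq\cdots\leq e_n(\pi)$. For unitary $\pi$ they are symmetric about $0$. We call $j$ a \emph{break} of $\pi$ if $e_j(\pi)<e_{j+1}(\pi)$. In this case \eqref{eq:Standard} splits as $\Pi=\Pi_{\leq j}\times\Pi_{>j}$ with modules of $G_j$ and $G_{n-j}$, and we denote their irreducible submodules by $\pi_{\leq j}$ and $\pi_{>j}$.

Let $J_j$ be the normalized Jacquet functor from modules of $G_n$ to modules of $G_j\times G_{n-j}$. For $D=\HH$ it is given by the coinvariants of the Lie algebra of the unipotent radical. It is right exact, transitive and left adjoint to parabolic induction. Every module $Y$ of $G_j\times G_{n-j}$, $j\geq1$, decomposes as $\bigoplus_{c\in\RR}Y_c$, where $Y_c$ is the sum of the generalized eigenspaces of the center $F^\times$ of $G_j$ for characters of absolute value $|\cdot|_F^{rc}$. An irreducible module $\xi\boxtimes\beta$ belongs to $c=\sum_ie_i(\xi)$.

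\begin{proposition}\label{prop:Jacquet}
Let $\pi$ be an irreducible module of $G_n$, $1\leq j<n$ and $c_0=e_1(\pi)+\cdots+e_j(\pi)$.
\begin{enumerate}
\item $J_j(\pi)_c=0$ for $c<c_0$.
\item If $j$ is a break of $\pi$, then $J_j(\pi)_{c_0}\simeq\pi_{\leq j}\boxtimes\pi_{>j}$.
\end{enumerate}
\end{proposition}

This is presumably known to experts. Since $J_j$ is not exact for $D=\HH$, we include a proof in Appendix~\ref{app:Jacquet}.

\subsection{The unitary dual}\label{sec:UnitaryDual}

For $\delta$ square-integrable let $s=s(\delta)$ be the smallest positive number such that $\delta\times\nu^s\delta$ is reducible. It is an integer dividing $r$, and we put
\[
q=q(\delta)=r/s(\delta).
\]
For $k\geq1$ and $0<\alpha<\frac12$ define the \emph{Speh representations} and \emph{complementary series}
\[
u(\delta,k)=\Lg\big(\nu^{s(i-\frac{k+1}{2})}\delta:1\leq i\leq k\big),\qquad u(\delta,k,\alpha)=\nu^{s\alpha}u(\delta,k)\times\nu^{-s\alpha}u(\delta,k).
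\]
For $k=0$ both symbols mean $\one$.

\begin{theorem}[{see \cite{Vog86,BR10} for $D=\HH$ and \cite{Tad90,BR04,Sec09} for $p$-adic $D$}]\label{thm:UnitaryDual}
Every product of representations $u(\delta,k)$ and $u(\delta,k,\alpha)$ is irreducible and unitarizable. Every irreducible unitary representation of $G_n$ is such a product, with factors unique up to order.
\end{theorem}

In particular, the product of two irreducible unitary representations is irreducible, and its Langlands datum is the union of the two data.

\subsection{Whittaker modules}\label{sec:Whittaker}

For a module $\pi$ of $G_n$ let $\Wh(\pi)$ be the quotient of $\pi^\infty$ by the span (for $D=\HH$, the closed span) of the vectors $\pi(u)v-\psi(u)v$, $u\in N_n$. It is a representation of $D^\times$. We use three known facts.
\begin{enumerate}
\item[(W1)] The algebraic $\psi$-coinvariants of a module, taken for $D=\HH$ with respect to the Lie algebra of $N_n$, are finite-dimensional (see \cite{BH03} resp. \cite{CO78}).
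\item[(W2)] For $p$-adic $D$ the functor $\Wh$ is exact and $\Wh(\pi_1\times\pi_2)\simeq\Wh(\pi_1)\otimes\Wh(\pi_2)$ (see \cite[\S1]{CS80} and \cite{BH03}). The isomorphism is given by integration over the open Bruhat cell and hence commutes with $D^\times$. For $D=\HH$ and irreducible modules $\sigma_i$ of $G_1$ we have $\dim\Wh(\sigma_1\times\cdots\times\sigma_n)=\prod_i\dim\sigma_i$ (see \cite[\S15.4]{Wal92}).
\item[(W3)] For $p$-adic $D$, every locally constant function $f:P_n\to\Wh(\pi)$ with $f(ux)=\psi(u)f(x)$ ($u\in N_n$) and compact support modulo $N_n$ is of the form $x\mapsto[\pi(x)v]$ with $v\in\pi$. This is the bottom piece of the Bernstein--Zelevinsky filtration \cite[\S3]{BZ77}, whose construction is the same over $D$ (see also \cite[Appendix A]{Cai23}).
\end{enumerate}

\begin{lemma}\label{lem:UniqueWhittaker}
For $q=q(\delta)$ the spaces $\Wh(u(\delta,q))$ and $\Wh(u(\delta,q,\alpha))$ have dimension at most one.
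\end{lemma}

\begin{proof}
Let $D$ be $p$-adic and let $\delta_F$ be the square-integrable representation of the split group that corresponds to $\delta$. By \cite[Proposition 3.7]{Bad08}, the Jacquet--Langlands transfer of $u(\delta_F,r)$ is
\[
\overline{u}=\Lg\big(\nu^{i-\frac{r+1}{2}}\delta:1\leq i\leq r\big),
\]
and Cai~\cite[Theorem 1.1]{Cai23} proved that this transfer satisfies $\dim\Wh(\overline{u})=1$. The product of the $s$ modules $\nu^{i-\frac{s+1}{2}}u(\delta,q)$, $1\leq i\leq s$, is irreducible by Theorem~\ref{thm:UnitaryDual}, since the twists are symmetric and of size less than $\frac s2$. Its Langlands datum is that of $\overline{u}$. Hence (W2) gives $(\dim\Wh(u(\delta,q)))^s=1$, and both claims follow.

Now let $D=\HH$. By (W2) it suffices to show that $u(\delta,q)$, and hence $u(\delta,q,\alpha)$, is a quotient of a product of characters of $G_1$. This is clear if $\dim\delta=1$, because then $q=1$. Otherwise $q=2$, and after a twist we may assume that $\delta=\sigma_a$ with $a\geq2$, where $\sigma_a$ denotes the $a$-dimensional irreducible representation of $\HH^\times/\RR_{>0}$. The infinitesimal character of $\nu^z\sigma_b$ is $(z+\frac b2,z-\frac b2)$, so that of $u(\delta,2)$ consists of the four distinct numbers $\frac{\pm a\pm1}{2}$. They can be paired in three ways, so there are three irreducible modules with this infinitesimal character:
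\[
E=\Lg(\nu^{-a/2},\nu^{a/2}),\qquad u(\delta,2),\qquad\sigma_{a+1}\times\sigma_{a-1}.
\]
One of them is finite-dimensional, since the infinitesimal character is regular and integral. The last two are unitary and are not characters, so it is $E$. Therefore $X=\nu^{-a/2}\times\nu^{a/2}$ has an irreducible quotient different from $E$. The $K_2$-types of $X$ are the spaces of spherical harmonics on $K_2/(K_1\times K_1)=S^4$, and their restrictions to $K_1\times K_1\simeq\Spin(4)$ only contain representations $\sigma_b\boxtimes\sigma_b$. On the other hand, every $K_2$-type of $\sigma_{a+1}\times\sigma_{a-1}$ contains $\sigma_{a+1}\boxtimes\sigma_{a-1}$. So the quotient is $u(\delta,2)$.
\end{proof}

\section{Mackey theory for the parabolic subgroup \texorpdfstring{$Q_n$}{Qn}}\label{sec:Mackey}

We describe the unitary representations of $Q_n$, their behaviour under parabolic induction and their restriction to $L_n$.

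\subsection{Unitary representations of \texorpdfstring{$Q_n$}{Qn}}

Write $Q_n=L_n\ltimes V_n$ with $V_n=D^{n-1}$, on which $(g,a)\in L_n$ acts by $v\mapsto gva^{-1}$. For $n\geq2$ the non-trivial unitary characters of $V_n$ form a single orbit, already under $G_{n-1}$. The stabilizer of $\psi(v)=\psi_D(v_{n-1})$ in $L_n$ is $Q_{n-1}$, embedded by $g\mapsto(g,g_{n-1,n-1})$. For a unitary representation $\eta$ of $L_n$ let $\bfE(\eta)$ be its trivial extension to $Q_n$, and for a unitary representation $\kappa$ of $Q_{n-1}$ put $\bfI(\kappa)=\Ind_{Q_{n-1}V_n}^{Q_n}(\kappa\otimes\psi)$. If $\eta$ is a unitary representation of $G_{n-d}\times G_1$, induction in stages gives
\[
\bfI^{d-1}\bfE(\eta)\simeq\Ind_{S_d}^{Q_n}(\eta\otimes\psi),\qquad(\eta\otimes\psi)\begin{pmatrix}g&X\\0&au\end{pmatrix}=\psi(u)\eta(g,a).
\]
We say that this representation has \emph{depth} $d$. Note that $\bfI^{d-1}\bfE(\tau\boxtimes\mu)\simeq\kappa_d(\tau)\otimes\mu$.

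\begin{proposition}\label{prop:Mackey}
\leavevmode
\begin{enumerate}
\item Every unitary representation of $Q_n$ is of the form $\bigoplus_{d=1}^n\bfI^{d-1}\bfE(\eta_d)$, and the $\eta_d$ are unique up to equivalence.
\item If $\tau$ is irreducible, then $\kappa_d(\tau)|_{P_n}$ is irreducible.
\item The irreducible representations of depth at most $d$ form a closed subset of $\widehat{Q}_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Mackey's imprimitivity theorem, $\bfI$ is an equivalence from the unitary representations of $Q_{n-1}$ to those of $Q_n$ without non-zero $V_n$-fixed vectors, and the same holds for $P_{n-1}$ and $P_n$. This gives (1) and (2) by induction on $n$. The equivalence comes from a Morita equivalence between $C^*(Q_{n-1})$ and the ideal $C_0(\widehat{V}_n\setminus\{1\})\rtimes L_n$ of $C^*(Q_n)$ (see \cite{Gre78}). So $\bfI$ is a homeomorphism of $\widehat{Q}_{n-1}$ onto an open subset of $\widehat{Q}_n$. For $d<n$, the complement of the set in (3) is $\bfI^d(\widehat{Q}_{n-d})$ and therefore open.
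\end{proof}

The computations below all rest on the following lemma.

\begin{lemma}\label{lem:Fourier}
Let a locally compact second countable group $S$ act linearly on a finite-dimensional $F$-vector space $V$, preserving a subspace $V_0$ and fixing a unitary character $\chi$ of $V_0$. Let $Y$ be the affine space of extensions of $\chi$ to $V$, and assume that $\chi'\in Y$ has an open $S$-orbit of full measure, with stabilizer $S'$. Then for every unitary representation $\eta$ of $S$:
\[
\Ind_{S\ltimes V_0}^{S\ltimes V}(\eta\otimes\chi)\simeq\Ind_{S'\ltimes V}^{S\ltimes V}(\eta|_{S'}\otimes\chi').
\]
\end{lemma}

\begin{proof}
Both sides are obtained from the case of trivial $\eta$ by tensoring with $\eta$. In that case the Fourier transform $\widehat{f}(y)=\int_{V/V_0}f(v)\overline{y(v)}\,dv$ identifies the left hand side with $L^2(Y)$, where $V$ acts by multiplication and $S$ by its normalized action on functions. Since $Y=S/S'$ up to a null set, this is the right hand side.
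\end{proof}

\subsection{A product rule}

\begin{proposition}\label{prop:Product}
For $i=1,2$ let $\pi_i$ be a unitary representation of $G_{n_i}$ with $\pi_i|_{Q_{n_i}}\simeq\kappa_{d_i}(\tau_i)\otimes\mu_i$, and let $n=n_1+n_2$. Then
\[
(\pi_1\times\pi_2)|_{Q_n}\simeq\kappa_{d_1+d_2}(\tau_1\times\tau_2)\otimes\mu_1\otimes\mu_2.
\]
\end{proposition}

\begin{proof}
For a unitary representation $\kappa$ of $Q_{n_1}$ let $\kappa*\pi_2$ be the representation of $Q_n$ induced from the representation
\[
\begin{pmatrix}g&X&v\\0&h&0\\0&0&a\end{pmatrix}\mapsto\kappa\begin{pmatrix}g&v\\0&a\end{pmatrix}\otimes\pi_2(h)
\]
of the group $R$ of all such matrices with block sizes $(n_1-1,n_2,1)$. The parabolic subgroup of type $(n_1,n_2)$ has an open orbit of full measure on $Q_n\backslash G_n$, consisting of the lines of row vectors whose first $n_1$ entries are not all zero. After conjugation by the permutation that moves the index $n_1$ to the end, its intersection with $Q_n$ is $R$. Hence
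\[
(\pi_1\times\pi_2)|_{Q_n}\simeq(\pi_1|_{Q_{n_1}})*\pi_2.
\]
Tensoring with $\mu_1$ commutes with $*$, so it suffices to show that
\begin{equation}\label{eq:TwoRules}
\kappa_1(\tau_1)*\pi_2\simeq\kappa_{1+d_2}(\tau_1\times\tau_2)\otimes\mu_2\qquad\text{and}\qquad\bfI(\kappa)*\pi_2\simeq\bfI(\kappa*\pi_2)
\end{equation}
for all values of $n_1$. Write $R=S\ltimes V_0$ with $S=R\cap L_n$ and $V_0=D^{n_1-1}\times\{0\}\subseteq V_n$.

For the first formula we apply Lemma~\ref{lem:Fourier} with $V=V_n$, $\chi=1$ and $\chi'=\psi$. The stabilizer $S'=S\cap Q_{n-1}$ is given by $h\in Q_{n_2}$ and $h_{n_2,n_2}=a$. Thus
\[
\kappa_1(\tau_1)*\pi_2\simeq\bfI\big(\Ind_{S'}^{Q_{n-1}}(\tau_1\boxtimes\pi_2|_{Q_{n_2}})\big),
\]
and by induction in stages the inner representation is $\kappa_{d_2}(\tau_1\times\tau_2)\otimes\mu_2$.

For the second formula note that $\bfI(\kappa)*\pi_2$ is induced from $T\ltimes V_0$, where $T\subseteq S$ is given by $g\in Q_{n_1-1}$ and $g_{n_1-1,n_1-1}=a$. Here $T$ acts by $\kappa(g)\otimes\pi_2(h)$ and $V_0$ by $\chi(v)=\psi_D(v_{n_1-1})$. The last row of $X$ permutes the extensions of $\chi$ simply transitively. The extension $\chi'(v)=\psi_D(v_{n_1-1})$ is stabilized by those elements of $T$ for which this row vanishes. Now apply Lemma~\ref{lem:Fourier} and conjugate by the permutation that moves the index $n_1-1$ to position $n-1$. This turns $\chi'$ into $\psi$ and the stabilizer into the subgroup of $Q_{n-1}$ that defines $\kappa*\pi_2$, which proves \eqref{eq:TwoRules}.
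\end{proof}

\subsection{Restriction to the Levi factor}

For $k\geq1$ let $W_k$ be the representation of $G_k\times G_1$ induced from the character $(au,a)\mapsto\psi(u)$ of $\{(au,a):a\in D^\times,u\in N_k\}$, and let $W_0$ be trivial.

\begin{proposition}\label{prop:Levi}
\leavevmode
\begin{enumerate}
\item $\kappa_d(\tau)|_{L_n}\simeq\tau\times W_{d-1}$, the induction being taken in the first factor of $L_n$.
\item For $k\geq1$ we have $L^2(G_k)\simeq W_k\otimes\overline{\kappa_k(\one)}$ as representations of $G_k\times Q_k$, where $Q_k$ acts on $W_k$ through $Q_k/P_k=G_1$. In particular, $W_k|_{G_k}$ is contained in the regular representation.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $Q_n=S_dL_n$, we have $\kappa_d(\tau)|_{L_n}\simeq\Ind_{S_d\cap L_n}^{L_n}(\tau\otimes\psi)$, and (1) is induction in stages. For (2), write $\Delta$ for diagonal embeddings, so that $L^2(Q_k)=\Ind_{\Delta Q_k}^{Q_k\times Q_k}1$. For $k\geq2$, Lemma~\ref{lem:Fourier} with $S=\Delta L_k$, $V=V_k\times V_k$, $V_0=\Delta V_k$ and $\chi'=\psi\boxtimes\overline{\psi}$ gives
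\[
L^2(Q_k)\simeq\Ind_{Q_{k-1}V_k\times Q_{k-1}V_k}^{Q_k\times Q_k}\big(L^2(Q_{k-1})\otimes(\psi\boxtimes\overline{\psi})\big).
\]
Iterating, we find that $L^2(Q_k)$ is induced from the character $\psi\boxtimes\overline{\psi}$ of $\Delta D^\times\ltimes(N_k\times N_k)$. Inducing further to $G_k\times Q_k$, in stages through $G_k\times D^\times N_k$, we obtain
\[
L^2(G_k)\simeq\Ind_{G_k\times D^\times N_k}^{G_k\times Q_k}(W_k\otimes\overline{\psi})\simeq W_k\otimes\overline{\kappa_k(\one)}.\qedhere
\]
\end{proof}

\section{Existence of the adduced representation}

We now prove Theorem~\ref{thm:A}. Throughout this section, $\pi$ is an irreducible unitary representation of $G_n$ on a Hilbert space $\calH$.

\subsection{Finite length}

Decompose $\pi|_{Q_n}\simeq\bigoplus_d\Ind_{S_d}^{Q_n}(\eta_d\otimes\psi)$ as in Proposition~\ref{prop:Mackey}. Smooth vectors of a unitarily induced representation are continuous functions. For Lie groups, evaluation at a point is moreover continuous on the space of smooth vectors (see \cite[Theorem 5.1]{Pou72}). Projecting to the $d$-th summand and evaluating at the identity therefore defines a map
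\[
\ell_d:\pi^\infty\to\eta_d,
\]
which is continuous for $D=\HH$. The projection of $v\in\pi^\infty$ is the function $x\mapsto\ell_d(\pi(x)v)$ on $Q_n$. Such functions are dense in the $d$-th summand, so $\ell_d$ has dense image.

The modulus character of $S_d$ is the restriction of that of the parabolic subgroup of type $(n-d,d)$, and the modulus character of $Q_n$ takes the value $\nu(g)^r\nu(a)^{-r(n-d)}$ on $S_d$. Hence $\ell_d|_{\pi_K}$ factors through a map
\begin{equation}\label{eq:Evaluation}
J_{n-d}(\pi)\to\big(\nu^{-r/2}\boxtimes\nu^{r(n-d)/2}\big)\otimes\eta_d
\end{equation}
which is equivariant for $G_{n-d}\times D^\times$ and transforms by $\psi$ under $N_d$. For $D=\HH$ this is meant infinitesimally, and $J_0(\pi)=\pi_K$.

\begin{lemma}\label{lem:Finite}
Each $\eta_d$ is a finite sum of representations $\tau\boxtimes\mu$ with $\tau$ irreducible and $\mu$ finite-dimensional. For each $\tau$ that occurs, there is a $G_{n-d}$-equivariant surjection $J_{n-d}(\pi)\to\nu^{-r/2}\tau_K$.
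\end{lemma}

\begin{proof}
The module $J_{n-d}(\pi)$ has finitely many composition factors $\xi\boxtimes\beta$. By (W1) and right exactness, its $(N_d,\psi)$-coinvariants have finite length over $G_{n-d}$. So $\ell_d(\pi_K)$ is a dense submodule of $\eta_d$ of finite length over $G_{n-d}$. Each of its $K_{n-d}$-isotypic components is finite-dimensional and dense in the corresponding component of $\eta_d$. Hence $\ell_d(\pi_K)$ is the space of all $K_{n-d}$-finite vectors of $\eta_d$, and $\eta_d|_{G_{n-d}}$ is a finite sum of irreducible representations. Both claims follow.
\end{proof}

\subsection{Comparing two opposite parabolic subgroups}

\begin{theorem}\label{thm:Isotypic}
We have $\pi|_{Q_n}\simeq\kappa_d(A\pi)\otimes\mu(\pi)$ for a unique $d=d(\pi)$, a unique $A\pi\in\widehat{G}_{n-d}$ and a unique finite-dimensional unitary representation $\mu(\pi)$ of $D^\times$.
\end{theorem}

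\begin{proof}
Uniqueness is part of Proposition~\ref{prop:Mackey}. By Lemma~\ref{lem:Finite} there is a finite orthogonal decomposition
\[
\calH=\bigoplus_\tau\calH_\tau,\qquad\calH_\tau\simeq\kappa_d(\tau)\otimes\mu_\tau,
\]
into $Q_n$-invariant subspaces. It is indexed by $\tau\in\bigsqcup_{d=1}^n\widehat{G}_{n-d}$, so that $\tau$ determines $d$. By Proposition~\ref{prop:Levi}:
\begin{equation}\label{eq:Contained}
\calH_\tau|_{G_{n-1}}\text{ is contained in a multiple of }\int^\oplus_{\widehat{G}_{d-1}}\tau\times\sigma\,d\sigma.
\end{equation}
Let $Q_n^-$ be the parabolic subgroup opposite to $Q_n$. The inverse transpose is an isomorphism $\GL(n,D)\to\GL(n,D^{\mathrm{op}})$ that exchanges upper and lower triangular matrices. Applying the above to $D^{\mathrm{op}}$ gives a second finite decomposition $\calH=\bigoplus_\tau\calH^-_\tau$ into $Q_n^-$-invariant subspaces. Unitary parabolic induction does not depend on the choice of a parabolic subgroup with given Levi factor, so these subspaces satisfy \eqref{eq:Contained} as well.

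Let $\Sigma$ be the finite set of all members of the Langlands data of those $\tau$ that occur in one of the two decompositions. By Harish-Chandra's Plancherel theorem (see \cite{Wal92,Wal03}), the measure $d\sigma$ is carried by countably many families $\nu^{it_1}\delta_1\times\cdots\times\nu^{it_b}\delta_b$ with square-integrable $\delta_1,\ldots,\delta_b$, and on each of them it is absolutely continuous in $(t_1,\ldots,t_b)$. Hence there are Borel sets $\Omega_k\subseteq\widehat{G}_k$ of full Plancherel measure which consist of representations whose Langlands data do not meet $\Sigma$. For each $\tau$ that occurs put
\[
X_\tau=\{\tau\times\sigma:\sigma\in\Omega_{d-1}\}\subseteq\widehat{G}_{n-1}.
\]
The part of the Langlands datum of $\tau\times\sigma$ that lies in $\Sigma$ is the datum of $\tau$, and the remaining part is the datum of $\sigma$. So the sets $X_\tau$ are pairwise disjoint. They are Borel sets, being images of Borel sets under the continuous injective maps $\sigma\mapsto\tau\times\sigma$ between standard Borel spaces.

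Let $\mathsf{P}$ be the projection-valued measure of $\pi|_{G_{n-1}}$ on $\widehat{G}_{n-1}$. By \eqref{eq:Contained}, both $\calH_\tau$ and $\calH_\tau^-$ lie in $\mathsf{P}(X_\tau)\calH$. These spectral subspaces are mutually orthogonal, and each of the two decompositions exhausts $\calH$. Therefore
\[
\calH_\tau=\mathsf{P}(X_\tau)\calH=\calH_\tau^-.
\]
This subspace is invariant under $Q_n$ and $Q_n^-$, which generate $G_n$. Since $\pi$ is irreducible, only one $\tau$ occurs.
\end{proof}

Together with Proposition~\ref{prop:Product} and Theorem~\ref{thm:UnitaryDual} this implies:

\begin{corollary}\label{cor:Multiplicative}
If $\pi=\pi_1\times\pi_2$ with $\pi_1,\pi_2$ irreducible and unitary, then $d(\pi)=d(\pi_1)+d(\pi_2)$, $A\pi\simeq A\pi_1\times A\pi_2$ and $\mu(\pi)\simeq\mu(\pi_1)\otimes\mu(\pi_2)$.
\end{corollary}

\section{Speh representations and complementary series}

By Corollary~\ref{cor:Multiplicative} it remains to compute the three invariants for $u(\delta,k)$ and $u(\delta,k,\alpha)$. We start with the depth.

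\subsection{Two bounds for the depth}

\begin{proposition}\label{prop:Bounds}
Let $\pi$ be an irreducible unitary representation of $G_n$ of depth $d$ with exponents $e_1\leq\cdots\leq e_n$.
\begin{enumerate}
\item $\sum_{i=1}^{n-d}(e_i+\frac r2)\leq0$.
\item $d\leq n-2\,\#\{i:e_i<-\frac r2\}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (1)]
We may assume $d<n$. By Lemma~\ref{lem:Finite} we have $J_{n-d}(\pi)_c\neq0$ for $c=-(n-d)\frac r2$. Now apply Proposition~\ref{prop:Jacquet}~(1).
\end{proof}

Part (2) requires estimates for matrix coefficients, which we carry out in Appendix~\ref{app:Depth}.

\subsection{Deformation into complementary series}

Fix a square-integrable representation $\delta$ of $G_m$ and write $s=s(\delta)$ and $q=q(\delta)$. To treat both families at once, let
\[
\pi_k=u(\delta,k),\quad\varepsilon=1\qquad\text{or}\qquad\pi_k=u(\delta,k,\alpha),\quad\varepsilon=2.
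\]
Then $\pi_k$ is a representation of $G_n$ with $n=\varepsilon mk$. Its exponents are the numbers $s(i-\frac{k+1}{2})$ resp. $s(i-\frac{k+1}{2}\pm\alpha)$, $1\leq i\leq k$, each repeated $m$ times. If $k>q$, then $j=\varepsilon m(k-q)$ is a break because $\alpha<\frac12$. Comparing Langlands data and using $sq=r$ we find
\begin{equation}\label{eq:Split}
(\pi_k)_{\leq j}=\nu^{-r/2}\pi_{k-q}\qquad\text{and}\qquad(\pi_k)_{>j}=\nu^{s(k-q)/2}\pi_q.
\end{equation}

\begin{proposition}\label{prop:Depth}
$d(\pi_k)=\varepsilon m\min(k,q)$.
\end{proposition}

\begin{proof}
If $k\leq q$, all exponents exceed $-\frac{sk}{2}\geq-\frac r2$, so Proposition~\ref{prop:Bounds}~(1) forces $d=n$.

Let $k>q$. By \eqref{eq:Split}, the numbers $e_i+\frac r2$ with $i\leq j$ are the exponents of $\pi_{k-q}$. They sum to zero, and $e_i+\frac r2>0$ for $i>j$. Hence Proposition~\ref{prop:Bounds}~(1) gives $n-d\leq j$, that is, $d\geq\varepsilon mq$.

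If $\varepsilon=2$, no exponent of $\pi_{k-q}$ vanishes, because $0<\alpha<\frac12$. So exactly $\frac j2$ of them are negative, and Proposition~\ref{prop:Bounds}~(2) gives $d\leq n-j$. This settles the complementary series.

For the Speh representation $u=u(\delta,k)$ consider the family $\varpi_\alpha=\nu^{s\alpha}u\times\nu^{-s\alpha}u$, $0\leq\alpha<\frac12$, in the compact picture. Let $f\in C_c^\infty(G_{2mk})$ be finite under $K_{2mk}$ on both sides. Then $\varpi_\alpha(f^**f)$ is an operator on a fixed finite-dimensional space which depends continuously on $\alpha$. Its spectral radius is $\|\varpi_\alpha(f)\|^2$, the norm being taken for the invariant inner product. Hence $\|\varpi_0(f)\|=\lim_{\alpha\to0}\|\varpi_\alpha(f)\|$, and $\varpi_0=u\times u$ is weakly contained in the family $(\varpi_\alpha)_{\alpha>0}$. This remains true after restriction to $Q_{2mk}$. Since all $\varpi_\alpha$ with $\alpha>0$ have depth $2mq$, Corollary~\ref{cor:Multiplicative} and Proposition~\ref{prop:Mackey}~(3) show that
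\[
2d(u)=d(u\times u)\leq2mq.\qedhere
\]
\end{proof}

\subsection{The adduced representation and its multiplicity space}

\begin{theorem}\label{thm:Blocks}
For $l=\min(k,q)$ we have
\[
d(\pi_k)=\varepsilon ml,\qquad A\pi_k\simeq\pi_{k-l},\qquad\mu(\pi_k)\simeq\Wh(u(\delta,l))^{\otimes\varepsilon}.
\]
\end{theorem}

\begin{proof}
Write $\pi=\pi_k$, $d=\varepsilon ml$, $\tau=A\pi$, $\mu=\mu(\pi)$ and $\ell=\ell_d$. The depth is given by Proposition~\ref{prop:Depth}. We first show that
\begin{equation}\label{eq:Quotient}
\tau\simeq\pi_{k-l}\quad\text{and}\quad\mu\text{ is a non-zero quotient of }\Wh(\pi_l).
\end{equation}
For $k\leq q$ we have $d=n$ and $\tau=\one$, and the quotient map is induced by $\ell$.

Let $k>q$ and $j=n-d$. The map \eqref{eq:Evaluation} factors through $J_j(\pi)_c$ with $c=-\frac{jr}{2}$. By Proposition~\ref{prop:Jacquet}~(2) and \eqref{eq:Split}, it is therefore a surjection of $K$-finite vectors
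\[
\nu^{-r/2}\pi_{k-q}\boxtimes\nu^{s(k-q)/2}\pi_q\to\nu^{-r/2}\tau\boxtimes\nu^{rj/2}\mu.
\]
By Schur's lemma, $\tau\simeq\pi_{k-q}$ and the map is of the form $\mathrm{id}\otimes\lambda$. Here $\lambda:(\pi_q)_K\to\mu$ is surjective and transforms by $\psi$ under $N_d$. It is $D^\times$-equivariant since $ds(k-q)=rj$. For $p$-adic $D$ this proves \eqref{eq:Quotient}.

For $D=\HH$ we also need that $\lambda$ extends continuously to $\pi_q^\infty$. Let $M=G_j\times G_d$ and
\[
Y=\pi^\infty/\{v\in\pi^\infty:\ell(\pi(x)v)=0\text{ for all }x\in M\}.
\]
This is a smooth Fr\'echet representation of $M$ of moderate growth, and $\ell$ factors continuously through it. Twist $Y$ in the same way as the normalized Jacquet module. The center of $G_j$ then acts on $Y$ by the central character of $\nu^{-r/2}\tau$. So the dense image of $\pi_K$ in $Y$ is a non-zero quotient of the irreducible module $J_j(\pi)_c$. As in Lemma~\ref{lem:Finite}, it is the space of all $K_j\times K_d$-finite vectors. By the uniqueness theorem of Casselman--Wallach (see \cite[Chapter 11]{Wal92}), $Y$ is the completed tensor product of $\nu^{-r/2}\pi_{k-q}^\infty$ and $\nu^{s(k-q)/2}\pi_q^\infty$. Hence $\lambda$ is continuous, and \eqref{eq:Quotient} holds in all cases.

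Next, assume $k\geq q$. Then \eqref{eq:Quotient} and Lemma~\ref{lem:UniqueWhittaker} show that $\mu\simeq\Wh(\pi_q)$ is one-dimensional. Moreover, $\Wh(u(\delta,q,\alpha))\simeq\Wh(u(\delta,q))^{\otimes2}$. For $p$-adic $D$ this is (W2). For $D=\HH$ both sides are characters of $\HH^\times$, and they agree because they agree on the center.

Finally, assume $k<q$, so that $d=n$. By Theorem~\ref{thm:Isotypic} and $Q_n=S_nP_n$:
\begin{equation}\label{eq:Injective}
\text{if }v\in\pi^\infty\text{ and }\ell(\pi(x)v)=0\text{ for all }x\in P_n,\text{ then }v=0.
\end{equation}
Let $D$ be $p$-adic. If $\Wh(\pi)\to\mu$ had a non-zero kernel, then (W3), applied to a non-zero function with values in this kernel, would contradict \eqref{eq:Injective}. So $\mu\simeq\Wh(\pi)$, and (W2) completes the proof.

For $D=\HH$ we have $k=1$. The case $\pi=\delta$ is trivial, so let $\pi=\nu^\alpha\delta\times\nu^{-\alpha}\delta$. Every Schwartz function $\phi:\HH\to\delta\otimes\delta$ defines a vector $f_\phi\in\pi^\infty$, depending continuously on $\phi$, by
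\[
f_\phi\left(\begin{pmatrix}0&1\\1&0\end{pmatrix}\begin{pmatrix}1&b\\0&1\end{pmatrix}\right)=\phi(b).
\]
Put $\widehat{\phi}(y)=\int_\HH\phi(b)\overline{\psi_D(yb)}\,db$. The tempered distribution $\phi\mapsto\ell(f_\phi)$ transforms by $\psi_D$ under translations, so $\ell(f_\phi)=T\widehat{\phi}(1)$ for an $\HH^\times$-equivariant map $T:\delta\otimes\delta\to\mu$. A change of variables gives
\[
\ell\big(\pi(\diag(a,1))f_\phi\big)=\nu(a)^{1-\alpha}\,T\big((1\otimes\delta(a))\widehat{\phi}(a)\big)\qquad(a\in\HH^\times).
\]
If $Tw=0$, choose $\widehat{\phi}(a)=h(a)(1\otimes\delta(a)^{-1})w$ with $0\neq h\in C_c^\infty(\HH^\times)$. Then \eqref{eq:Injective} gives $f_\phi=0$ and hence $w=0$. So $T$ is injective. Since $\dim\mu\leq(\dim\delta)^2$ by \eqref{eq:Quotient} and (W2), it is an isomorphism.
\end{proof}

\section{Irreducibility and branching laws}

We draw the two remaining conclusions announced in the introduction and spell them out for the quaternions.

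\subsection{Irreducibility on the mirabolic subgroup}

\begin{corollary}\label{cor:Irreducible}
An irreducible unitary representation $\pi$ of $G_n$ is irreducible on $P_n$ if and only if $k\geq q(\delta)$ for each of its factors $u(\delta,k)$ and $u(\delta,k,\alpha)$.
\end{corollary}

\begin{proof}
The restriction is irreducible if and only if $\dim\mu(\pi)=1$. By Corollary~\ref{cor:Multiplicative}, Theorem~\ref{thm:Blocks} and Lemma~\ref{lem:UniqueWhittaker}, it remains to show that $\dim\Wh(u(\delta,k))>1$ for $1\leq k<q$. For $D=\HH$ this dimension is $\dim\delta>1$.

For $p$-adic $D$, the representation $\delta$ belongs to a segment of cuspidal representations. Let $\delta^\pm$ be the square-integrable representations whose segments have the same center and are longer resp. shorter by one, so that $s(\delta^\pm)=s$. Tadi\'c~\cite{Tad06} showed that the composition factors of $\nu^{s/2}u(\delta,k)\times\nu^{-s/2}u(\delta,k)$ are
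\[
u(\delta,k+1)\times u(\delta,k-1)\qquad\text{and}\qquad u(\delta^+,k)\times u(\delta^-,k),
\]
where the last factor is omitted if $\delta$ is cuspidal. Since $k+1\leq q$, all Speh representations in this list have non-zero Whittaker modules by Theorem~\ref{thm:Blocks}. Hence $(\dim\Wh(u(\delta,k)))^2\geq2$ by (W2).
\end{proof}

\subsection{The direct integral decomposition}

A tempered representation $\sigma\in\widehat{G}_k$ is a product of square-integrable representations $\delta_i=u(\delta_i,1)$. By Corollary~\ref{cor:Multiplicative} and Theorem~\ref{thm:Blocks}:
\begin{equation}\label{eq:Tempered}
\sigma|_{Q_k}\simeq\kappa_k(\one)\otimes\mu(\sigma),\qquad\mu(\sigma)\simeq\bigotimes_i\Wh(\delta_i).
\end{equation}
For $k=0$ we let $\mu(\one)$ be trivial.

\begin{theorem}\label{thm:Branching}
Let $\pi$ be an irreducible unitary representation of $G_n$ of depth $d$. Then
\[
\pi|_{L_n}\simeq\int^\oplus_{\widehat{G}_{d-1}}(A\pi\times\sigma)\boxtimes\big(\mu(\pi)\otimes\overline{\mu(\sigma)}\big)\,d\sigma,
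\]
and the representations $A\pi\times\sigma$ are irreducible and pairwise inequivalent.
\end{theorem}

\begin{proof}
For $k\geq1$, restrict the Plancherel decomposition $L^2(G_k)\simeq\int^\oplus\sigma\boxtimes\overline{\sigma}\,d\sigma$ to $G_k\times Q_k$. Using Proposition~\ref{prop:Levi}~(2) on the left and \eqref{eq:Tempered} on the right, we obtain
\[
W_k\otimes\overline{\kappa_k(\one)}\simeq\Big(\int^\oplus_{\widehat{G}_k}\sigma\boxtimes\overline{\mu(\sigma)}\,d\sigma\Big)\otimes\overline{\kappa_k(\one)}.
\]
On both sides, $P_k$ acts trivially on the first factor and irreducibly on the second one. By Schur's lemma, the isomorphism is the tensor product of the identity of the second factor with an isomorphism $W_k\simeq\int^\oplus\sigma\boxtimes\overline{\mu(\sigma)}\,d\sigma$ of representations of $G_k\times G_1$. The decomposition now follows from Theorem~\ref{thm:Isotypic} and Proposition~\ref{prop:Levi}~(1). The last claim follows from Theorem~\ref{thm:UnitaryDual}.
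\end{proof}

\subsection{The real quaternionic groups}

For $D=\HH$, the square-integrable representations are the irreducible unitary representations $\delta$ of $\HH^\times$, and $\Wh(\delta)=\delta$. Let $\omega_\delta$ be the character of $\HH^\times$ obtained by composing the central character of $\delta$ with the reduced norm. If $\dim\delta>1$, then $\Wh(u(\delta,2))$ is a character which agrees with $\omega_\delta$ on the center and hence equals $\omega_\delta$. So our results take the following form:

\begin{corollary}\label{cor:Quaternions}
For $D=\HH$, a unitary character $\chi$ of $\HH^\times$ and $\dim\delta>1$:
\[
\begin{array}{ll|c|c|c}
\pi&&d(\pi)&A\pi&\mu(\pi)\\\hline
u(\chi,k)&(k\geq1)&1&u(\chi,k-1)&\chi\\
u(\chi,k,\alpha)&(k\geq1)&2&u(\chi,k-1,\alpha)&\chi^2\\
\delta&&1&\one&\delta\\
u(\delta,1,\alpha)&&2&\one&\delta\otimes\delta\\
u(\delta,k)&(k\geq2)&2&u(\delta,k-2)&\omega_\delta\\
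u(\delta,k,\alpha)&(k\geq2)&4&u(\delta,k-2,\alpha)&\omega_\delta^2
\end{array}
\]
Moreover, $\mu(\delta_1\times\cdots\times\delta_k)\simeq\delta_1\otimes\cdots\otimes\delta_k$ for every tempered representation $\delta_1\times\cdots\times\delta_k$. In particular, all multiplicities in Theorem~\ref{thm:Branching} are given by the Clebsch--Gordan rule for $\Sp(1)$.
\end{corollary}

\begin{remark}
For instance, the Speh representations $u(\delta,n)$ of $\GL(n,\HH)$ with $\dim\delta>1$ and $n\geq2$ are irreducible on $P_n$, however large $\dim\delta$ is. With $\sigma_a$ as in the proof of Lemma~\ref{lem:UniqueWhittaker}, they have the multiplicity-free decomposition
\[
u(\delta,n)|_{\GL(n-1,\HH)\times\GL(1,\HH)}\simeq\bigoplus_{a=1}^\infty\int_\RR^\oplus\big(u(\delta,n-2)\times\nu^{it}\sigma_a\big)\boxtimes\omega_\delta\nu^{-it}\sigma_a\,dt.
\]
\end{remark}

\appendix

\section{Proof of Proposition~\ref{prop:Jacquet}}\label{app:Jacquet}

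Let $\Pi$ be as in \eqref{eq:Standard}, and let $\mathcal{C}$ be the category of modules all of whose composition factors occur in $\Pi$. In the first two steps we show:
\begin{enumerate}
\item[$(*)$] On $\mathcal{C}$, the functor $X\mapsto J_j(X)_c$ vanishes for $c<c_0$ and is exact for $c=c_0$. If $j$ is a break, then $J_j(\Pi)_{c_0}$ and $\Pi_{\leq j}\boxtimes\Pi_{>j}$ agree in the Grothendieck group.
\end{enumerate}
This contains part (1) of the proposition. Part (2) is deduced in the third step.

\subsection*{Step 1}

Let $D$ be $p$-adic, so that $J_j$ is exact. By the geometric lemma \cite[\S2.12]{BZ77}, $J_j(\Pi)$ has a filtration with quotients $(\xi_1\times\cdots\times\xi_t)\boxtimes(\beta_1\times\cdots\times\beta_t)$. Here $\xi_i\boxtimes\beta_i$ runs through the composition factors of $J_{j_i}(\nu^{x_i}\delta_i)$, where $0\leq j_i\leq n_i$ and $\sum_ij_i=j$. By Casselman's criterion for square-integrability, the exponents of $\xi_i$ sum to at least $j_ix_i$. So this quotient belongs to some
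\[
c\geq\sum_ij_ix_i\geq c_0.
\]
If $j$ is a break, the second inequality is strict unless $j_i=n_i$ for the factors of $\Pi_{\leq j}$ and $j_i=0$ for the others. This choice contributes exactly $\Pi_{\leq j}\boxtimes\Pi_{>j}$, which proves $(*)$.

\subsection*{Step 2}

Let $D=\HH$ and $M=G_j\times G_{n-j}$, and let $\frakn$ be the Lie algebra of the corresponding unipotent radical. Write $H_i(X)$ for the homology $H_i(\frakn,X)$, normalized so that $H_0=J_j$. We use the following results of Hecht--Schmid \cite[Propositions 2.24 and 2.32, Theorem 3.6]{HS83}:
\begin{enumerate}
\item[(a)] Each $H_i(X)$ is a module of $M$. If $H_i(X)_c\neq0$ for some $i>0$, then $H_0(X)_{c'}\neq0$ for some $c'<c$.
\item[(b)] The characters satisfy $\sum_i(-1)^i\Theta_{H_i(X)}=|\mathcal{D}_{G_n}/\mathcal{D}_M|^{1/2}\,\Theta_X$ at those $G_n$-regular elements of $M$ whose eigenvalues on $\frakn$ have absolute value less than one. Here $\mathcal{D}$ denotes the Weyl discriminant.
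\end{enumerate}
For $B\subseteq\{1,\ldots,n\}$ let $\Pi_B$ be the product of the $\nu^{x_i}\delta_i$ with $i\in B$. All Cartan subgroups of $G_n$ and of $M$ are conjugate to $(\CC^\times)^n$. On this subgroup, the formula for induced characters says that $|\mathcal{D}_{G_n}|^{1/2}\Theta_\Pi$ is the sum over all permutations of the variables of the product of the functions $|\mathcal{D}_{G_1}|^{1/2}\Theta_{\nu^{x_i}\delta_i}$. Hence the right hand side of (b) for $X=\Pi$ is the character of $\bigoplus_{|B|=j}\Pi_B\boxtimes\Pi_{B^c}$. Characters of $M$ are exponential polynomials along the identity component of its center, so the identity extends to all $G_n$-regular elements of $M$. Thus
\begin{equation}\label{eq:Euler}
\sum_i(-1)^i[H_i(\Pi)]=\sum_{|B|=j}[\Pi_B\boxtimes\Pi_{B^c}]
\end{equation}
in the Grothendieck group.

Let $c_1$ be minimal such that $H_0(X)_{c_1}\neq0$ for some composition factor $X$ of $\Pi$. For all $X\in\mathcal{C}$, right exactness gives $H_0(X)_c=0$ for $c<c_1$, and then (a) gives $H_i(X)_c=0$ for $i>0$ and $c\leq c_1$. So $X\mapsto H_0(X)_{c_1}$ is exact on $\mathcal{C}$, and in particular it does not vanish on $\Pi$. Comparing the terms with smallest $c$ in \eqref{eq:Euler} shows that
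\[
c_1=\min_{|B|=j}\sum_{i\in B}x_i=c_0.
\]
If $j$ is a break, the minimum is only attained at $B=\{1,\ldots,j\}$. This proves $(*)$.

\subsection*{Step 3}

Let $j$ be a break and let $Y_1,\ldots,Y_b$ be the composition factors of $\Pi_{\leq j}\boxtimes\Pi_{>j}$, counted with multiplicity and starting with the submodule $Y_1=\pi_{\leq j}\boxtimes\pi_{>j}$. Then $\Pi$ has a filtration whose quotients are the parabolically induced modules $\Ind Y_i$. By Frobenius reciprocity, $J_j(\Ind Y_i)_{c_0}$ maps onto $Y_i$. By $(*)$ the lengths of these $b$ modules add up to $b$, so $J_j(\Ind Y_i)_{c_0}\simeq Y_i$. Since $\pi$ is the only irreducible submodule of $\Pi$, it lies in $\Ind Y_1$. Hence $J_j(\pi)_{c_0}$ embeds into $Y_1$, and it is non-zero by Frobenius reciprocity.\qed

\section{Proof of Proposition~\ref{prop:Bounds}~(2)}\label{app:Depth}

Let $\tau=A\pi$ and $j=\#\{i:e_i<-\frac r2\}$. We may assume $j\geq1$. Let $j'$ be the number of negative exponents of $\tau$ and $-b$ their sum. The exponents of $\tau$ are symmetric, so $2j'\leq n-d$, and it suffices to show $j'\geq j$. We prove
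\begin{equation}\label{eq:Sandwich}
\sum_{i=1}^{j'}\big(e_i+\tfrac r2\big)\leq-b\leq\sum_{i=1}^{j}\big(e_i+\tfrac r2\big).
\end{equation}
Since all terms in the sum on the right are negative, this excludes $j'<j$.

\subsection*{Step 1}

The first inequality is trivial for $j'=0$. Otherwise $j'$ is a break of $\tau$, and Proposition~\ref{prop:Jacquet}~(2) gives $J_{j'}(\nu^{-r/2}\tau)_c\neq0$ for $c=-b-\frac{j'r}{2}$. By Lemma~\ref{lem:Finite}, right exactness and transitivity, there is a $G_{j'}$-equivariant surjection $J_{j'}(\pi)\to J_{j'}(\nu^{-r/2}\tau)$. So $J_{j'}(\pi)_c\neq0$, and Proposition~\ref{prop:Jacquet}~(1) gives the first inequality in \eqref{eq:Sandwich}.

\subsection*{Step 2}

We bound the matrix coefficients of $\pi$ on $G_{n-1}$. For $y\in\RR^k$ let $\varphi_y$ be the spherical function of $\nu^{y_1}\times\cdots\times\nu^{y_k}$. Call a representation of $G_k$ \emph{$y$-bounded} if each of its $K_k$-finite matrix coefficients is $O(\varphi_y)$. Square-integrable representations and subrepresentations of the regular representation are $0$-bounded (see \cite{CHH88}).

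If $\sigma$ is a $y$-bounded module and $\sigma'$ is a $y'$-bounded module or unitary representation, then $\sigma\times\sigma'$ is $(y,y')$-bounded. Indeed, a $K$-finite vector of $\sigma\times\sigma'$, restricted to $K$, takes values in the span of finitely many tensors of $K$-finite vectors. So the integrand in the expression of a matrix coefficient as an integral over $K$ is bounded by a multiple of the one in which $\varphi_y\otimes\varphi_{y'}$ replaces the coefficients of $\sigma\boxtimes\sigma'$. The latter integral is $\varphi_{(y,y')}$.

Applying this to a product as in \eqref{eq:Standard} shows that $\tau$ is $(e_1(\tau),\ldots,e_{n-d}(\tau))$-bounded. By Theorem~\ref{thm:Isotypic} and Proposition~\ref{prop:Levi}, $\pi|_{G_{n-1}}$ is a finite multiple of $\tau\times W_{d-1}|_{G_{d-1}}$. It is therefore $y$-bounded, where $y\in\RR^{n-1}$ consists of the exponents of $\tau$ and $d-1$ zeros. Since $\varphi_y$ is symmetric in $y$, we may arrange $y$ in decreasing order.

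Put $\rho_k=\frac r2(k-1,k-3,\ldots,1-k)$. For $a=\diag(a_1,\ldots,a_k)$ with $a_i\in F^\times$ write $\log a=(\log\nu(a_i))_i$. If $\log a$ is decreasing, the standard estimates $\varphi_y(a)\leq e^{\langle y,\log a\rangle}\varphi_0(a)$ and $\varphi_0(a)\leq Ce^{-\langle\rho_k,\log a\rangle}(1+|\log a|)^N$ hold for decreasing $y\in\RR^k$ (see \cite[Chapter VII]{Kna86} and \cite{Wal03}). We view $\RR^{n-1}$ as $\RR^{n-1}\times\{0\}\subseteq\RR^n$. Since $K_n$-finite vectors are $K_{n-1}$-finite, every $K_n$-finite matrix coefficient $\Phi$ of $\pi$ satisfies
\begin{equation}\label{eq:Upper}
|\Phi(a)|\leq C_\Phi\,e^{\langle y-\rho_{n-1},\log a\rangle}(1+|\log a|)^N
\end{equation}
for all $a=\diag(a_1,\ldots,a_{n-1},1)$ with $a_i\in F^\times$ and $\log a$ decreasing.

\subsection*{Step 3}

Let $x=(e_n,\ldots,e_1)=(-e_1,\ldots,-e_n)$. Consider $a=\diag(a_1,\ldots,a_n)$ with $a_i\in F^\times$ and $a_n=1$, such that $a_i=a_{i+1}$ if $x_i=x_{i+1}$ and $|a_i|_F>|a_{i+1}|_F$ otherwise. By Langlands' limit formula (see \cite[Lemma 7.23]{Kna86} and \cite[Chapters IV and XI]{BW00}), $\pi$ has a $K_n$-finite matrix coefficient $\Phi$ for which
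\[
\lim_{p\to\infty}e^{p\langle\rho_n-x,\log a\rangle}|\Phi(a^p)|
\]
exists and is non-zero. Comparison with \eqref{eq:Upper} yields
\[
\langle x-\rho_n+\rho_{n-1},\log a\rangle\leq\langle y,\log a\rangle.
\]
Since $x_j>\frac r2\geq x_{j+1}$, the vector $(1,\ldots,1,0,\ldots,0)$ with $j$ ones is a limit of positive multiples of such vectors $\log a$. The first $n-1$ entries of $\rho_n-\rho_{n-1}$ equal $\frac r2$, so in the limit we obtain
\[
-\sum_{i=1}^j\big(e_i+\tfrac r2\big)\leq y_1+\cdots+y_j\leq b.
\]
This is the second inequality in \eqref{eq:Sandwich}.\qed

\end{document}
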